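\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Kobayashi positive bundles without Griffiths semipositive metrics]
{Kobayashi positive vector bundles without Griffiths semipositive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

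\begin{abstract}
Feng, Liu and Wan proved that a vector bundle with a Finsler metric of positive Kobayashi curvature is ample. We show that such a bundle need not be Griffiths positive. For all $n,r\geq 2$ and $k\geq 1$, we construct a Kobayashi positive bundle $E$ of rank $r$ on a projective $n$-fold such that none of $E,S^2E,\ldots,S^kE$ has a Griffiths semipositive metric, even a singular one. The examples belong to a class of bundles on products of curves for which we prove the converse of the Feng--Liu--Wan theorem: Kobayashi positivity and ampleness are both equivalent to $c_1^2>c_2$. We also extend their theorem to metrics of semipositive curvature which are positive at one point of each subvariety.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\pi:E\to M$ denotes a holomorphic vector bundle of rank $r$ on a compact connected complex manifold of dimension $n$, and $P(E)$ is the bundle of lines in $E$. One calls $E$ ample when $\mc{O}_{P(E^*)}(1)$ is ample. Griffiths \cite{Gri} showed that a Hermitian metric of Griffiths positive curvature forces ampleness, and conjectured the converse. The converse holds on curves, by Umemura \cite{Um} and Campana--Flenner \cite{CF}. In 2026 it was disproved in rank two, on an abelian surface by Du and Xie \cite{DX} and on $\mb{P}^1\times\mb{P}^1$ in \cite{OAI}.

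Kobayashi \cite{Ko} proposed to use Finsler metrics instead. Call $E$ \emph{Kobayashi positive} if it has a strongly pseudoconvex Finsler metric of positive Kobayashi curvature (see Section \ref{sec1}). Every Griffiths positive bundle has this property. Kobayashi asked whether it characterizes ampleness, and Feng, Liu and Wan established one direction.

\begin{thm}[Feng--Liu--Wan \cite{FLW}]\label{thmFLW}
Every Kobayashi positive vector bundle is ample.
\end{thm}

K.-R. Wu showed that a Kobayashi positive metric can be chosen convex \cite{Wu1}, and that Kobayashi positivity passes to quotients and tensor products \cite{Wu3}. Recently Liu and Wan \cite{LW} found ample bundles on Hirzebruch surfaces with no metric of semipositive Kobayashi curvature. Thus the second of the implications
\begin{align}\label{chain}
\text{Griffiths positive}\ \Longrightarrow\ \text{Kobayashi positive}\ \Longrightarrow\ \text{ample}
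\end{align}
cannot be reversed. This leaves the following question, which is one of the motivations of \cite{Wu1,Wu3} and which, to our knowledge, has remained open.

\begin{problem}\label{prob}
Can the conclusion of Theorem \ref{thmFLW} be strengthened to Griffiths positivity?
\end{problem}

Our main theorem gives a negative answer in a strong form.

\begin{thm}\label{thmA}
Let $r\geq 2$ and $k\geq 1$, and let $M$ be any projective manifold of dimension $n\geq 2$. There are a projective manifold $M'$, a finite surjective map $M'\to M$ and a Kobayashi positive bundle $E$ of rank $r$ on $M'$ such that none of $E,S^2E,\ldots,S^kE$ admits a Griffiths semipositive Hermitian metric, smooth or singular.
\end{thm}

So the three notions in (\ref{chain}) are pairwise distinct. The range of $n$, $r$ and $k$ is optimal: the notions coincide if $n=1$ or $r=1$, and all sufficiently high symmetric powers of a given ample bundle are Griffiths positive.

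Theorem \ref{thmA} comes from a class of bundles in which Kobayashi positivity can be decided exactly. Let $C$ and $B$ be compact connected Riemann surfaces. For a bundle $V$ of rank $r\geq2$ on $C\times B$, put $V_t=V|_{C\times\{t\}}$. We call $V$ an \emph{admissible family} if all symmetric powers of every $V_t$ are stable, $\det V_t$ is independent of $t$, and the $V_t$ are not all isomorphic. Such families exist in every rank (Lemma \ref{exist}). A \emph{twist} of $V$ is a bundle
\begin{align*}
E=(p\times\mathrm{id})^*V\otimes(L'\boxtimes L'')\quad\text{on }C'\times B,
\end{align*}
where $p:C'\to C$ is a connected finite \'etale cover and $L'$, $L''$ are line bundles, such that the numbers
\begin{align*}
\delta(E)=\frac{\deg E|_{C'\times\{t\}}}{r\deg p},\qquad \mu(E)=\frac{\deg E|_{\{x\}\times B}}{r}
\end{align*}
are positive.

\begin{thm}\label{thmB}
For $r\geq2$ and $k\geq1$ there is a constant $q_{r,k}<1$, with $q_{r,1}=\frac{r+1}{2r}$, having the following property. Given an admissible family $V$ of rank $r$ and a real number $q$, there is $\delta_0=\delta_0(V,q,k)>0$ such that every twist $E$ of $V$ with $c_2(E)=q\,c_1(E)^2$ and $\delta(E)<\delta_0$ satisfies:
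\begin{itemize}
\item[(i)] $E$ is Kobayashi positive $\Longleftrightarrow$ $E$ is ample $\Longleftrightarrow$ $q<1$;
\item[(ii)] if $q>q_{r,k}$, then $S^kE$ admits no Griffiths semipositive Hermitian metric, smooth or singular.
\end{itemize}
\end{thm}

Part (i) is the converse of Theorem \ref{thmFLW} for these bundles. To move the examples to other manifolds we use the following extension of Theorem \ref{thmFLW}, in which the curvature may degenerate.

\begin{thm}\label{thmC}
For a holomorphic vector bundle $E$ on a compact connected complex manifold $M$, the following are equivalent.
\begin{itemize}
\item[(a)] $E$ is Kobayashi positive.
\item[(b)] $E$ has a strongly pseudoconvex Finsler metric with Kobayashi curvature $\Psi\geq0$ such that every irreducible analytic subset $Z\subset M$ of positive dimension has a regular point $x$ at which $\Psi_v|_{T_xZ}>0$ for all $v\in E_x\setminus\{0\}$.
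\item[(c)] $E$ is ample and has a strongly pseudoconvex Finsler metric of semipositive Kobayashi curvature.
\end{itemize}
\end{thm}

The implication added here is (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(a) is in substance due to Liu and Wan \cite[Section 3]{LW}, who rely on a regularization lemma of Wu \cite[Lemma 13]{Wu3}. We include its proof for completeness.

We now describe the idea of Theorem \ref{thmB}. Give $V^*$ a Hermitian metric which is projectively flat along $C$, and let $\rho$ be the mixed component of its curvature. Fixing $q$ amounts to fixing the product $\delta\mu$, so as $\delta\to0$ the curvature of $E$ is small along $C'$ and large along $B$. We multiply the metric of $E^*$ by $e^{\delta\varphi}$, with $\varphi$ a function on $P(V^*)$. In the limit, the new metric has negative curvature when
\begin{align}\label{model}
b\,(1+\Delta\varphi)>|\la\rho u,u\ra|^2\qquad\text{for all unit vectors }u.
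\end{align}
Here $\Delta$ is the Laplacian along the flat leaves over $C$, and $b$ is a positive function on $B$ with mean $\delta\mu$. The right side has bidegree $(2,2)$ in $u$. A Finsler perturbation can follow it exactly, so only its average matters, and this average is a Chern number. For small $\delta$ the resulting metric is convex, so it can be dualized. A Hermitian perturbation has bidegree $(1,1)$, and to dominate the right side it must lose a definite factor. A weak compactness argument shows that all Hermitian metrics suffer this loss, whether or not they are small perturbations.

Some ingredients have appeared before. The linear inequality from which our obstruction starts (Lemma \ref{linear}) is the one used by Du and Xie \cite{DX}, who apply it near a split bundle. The examples of \cite{OAI} are also obtained by pulling back under covers of growing degree and twisting. The rescaling of the two factors is an adiabatic limit of the kind familiar in gauge theory \cite{DS}.

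We record three applications. Berndtsson \cite{Bern} proved that $E\otimes\det E$ is Nakano positive for every ample $E$. No such uniform statement holds for powers of $E$.

\begin{cor}\label{cor1}
Let $n,r\geq2$. There is no $k\geq1$ such that $S^kE$, or $E^{\otimes k}$, is Griffiths semipositive for every ample bundle $E$ of rank $r$ on a projective $n$-fold.
\end{cor}

In rank two the examples can be written down as extensions of line bundles.

\begin{cor}\label{cor2}
Let $C$ have genus two, let $j$ be a sufficiently large odd integer, and let $C'\to C$ be a connected \'etale cover of degree $7j$. Then $C'\times\mb{P}^1$ carries a Kobayashi positive bundle of rank two, with $c_1^2=6j$ and $c_2=5j$, which has no Griffiths semipositive metric.
\end{cor}

Finally, the characterization of projective space in \cite{FLW} extends to degenerate metrics.

\begin{cor}\label{cor3}
If $TM$ has a Finsler metric as in Theorem \ref{thmC}(b), then $M\cong\mb{P}^n$.
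\end{cor}

Section \ref{sec1} collects the facts on Finsler metrics that we need, and Section \ref{sec2} contains the proof of Theorem \ref{thmC}. In Section \ref{sec3} we construct admissible families and compute the curvature of their twists. Theorems \ref{thmB} and \ref{thmA} are proved in Section \ref{sec4}, and the corollaries in Section \ref{sec5}.

\section{Complex Finsler metrics}\label{sec1}

This section sets up notation and recalls some known facts; see \cite{Ko,Dem,FLW} for background. We identify real $(1,1)$-forms with Hermitian forms, and write $\mc{L}_f$ for the Levi form of a function $f$. Inner products are linear in the first variable.

Let $(z^\alpha;v^i)$ be the coordinates on $E$ given by a chart and a holomorphic frame. Greek and Latin subscripts denote derivatives in $z$ and $v$, and repeated indices are summed. Let $E^o$ be the complement of the zero section.

\begin{defn}[\cite{Ko}]
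A \emph{Finsler metric} on $E$ is a continuous function $G:E\to[0,\infty)$, smooth and positive on $E^o$, with $G(\zeta v)=|\zeta|^2G(v)$ for $\zeta\in\mb{C}$. It is \emph{strongly pseudoconvex} if $(G_{i\bar j})>0$ on $E^o$, and \emph{strongly convex} if its real Hessian along the fibers is positive definite on $E^o$. The \emph{Kobayashi curvature} of a strongly pseudoconvex metric at $v\in E^o$ is the form
\begin{align}\label{Psi}
\Psi_v=-\frac{\sqrt{-1}}{G}\left(G_{\alpha\bar\beta}-G_{\alpha\bar j}G^{\bar ji}G_{i\bar\beta}\right)dz^\alpha\wedge d\bar z^\beta
\end{align}
on $T_{\pi(v)}M$. It is called positive, semipositive or negative if every $\Psi_v$ is so.
\end{defn}

Strongly convex metrics are strongly pseudoconvex. Formula (\ref{Psi}) commutes with pullback by holomorphic maps to $M$. For a Hermitian metric with Chern curvature $R$, one has $\Psi_v(\xi)=\la R_{\xi\bar\xi}v,v\ra/|v|^2$.

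The vectors $\p/\p z^\alpha-G_{\alpha\bar j}G^{\bar ji}\p/\p v^i$ span the horizontal distribution. On $P(E)$ one has (see \cite[Section 1]{FLW})
\begin{align}\label{decomp}
\ddb\log G=-\Psi+\omega_{FS},
\end{align}
where $\omega_{FS}$ is positive on the fibers and has the horizontal distribution as its kernel. By (\ref{Psi}) and (\ref{decomp}), three conditions on a Finsler metric $G$ are equivalent: it is strongly pseudoconvex with $\Psi<0$; it is strictly plurisubharmonic on $E^o$; the form $\ddb\log G$ is positive on $P(E)$. In particular $E$ is ample exactly when $E^*$ has such a metric \cite[Theorem 5.1]{Ko}.

A local holomorphic section $s$ of $E^o$ is \emph{horizontal at $x$} if $\p_\alpha\big(G_{\bar j}(z,s(z))\big)=0$ at $x$ for all $\alpha,j$. There is such a section through every $v\in E^o_x$, and (\ref{decomp}) gives
\begin{align}\label{hor}
\ddb\log G(s)=-\Psi_v\quad\text{at }x.
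\end{align}
The dual of $G$ is the continuous function on $E^*$ defined by
\begin{align}\label{dual}
G^*(\lambda)=\max_{v\neq0}\frac{|\lambda(v)|^2}{G(v)}=\max_v\big(2\re\lambda(v)-G(v)\big).
\end{align}

\begin{lemma}[{Sommese \cite{Som}, Demailly \cite[Theorem 2.5]{Dem}}]\label{duality}
Let $N$ be a strongly convex Finsler metric on $E^*$ which is strictly plurisubharmonic on $(E^*)^o$. Then $G=N^*$ is a strongly convex Finsler metric on $E$ of positive Kobayashi curvature.
\end{lemma}

\begin{proof}
By (\ref{dual}), $G$ is the fiberwise Legendre transform of $N$. Hence it is smooth and strongly convex on $E^o$, the equations $v^i=\p N/\p\lambda_i$ define a diffeomorphism $(E^*)^o\to E^o$, and at corresponding points
\begin{align*}
G=N,\qquad G_{\bar j}=\bar\lambda_j,\qquad G_{\bar\beta}=-N_{\bar\beta}.
\end{align*}
Let $\lambda(z)$ be a holomorphic section which is horizontal at $x$, and let $v(z)$ be the corresponding smooth section of $E$. Horizontality says that $\p_\alpha\bar v^j=0$ at $x$. Differentiating the last two identities along these sections, we get at $x$
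\begin{align*}
G_{\alpha\bar j}+G_{i\bar j}\p_\alpha v^i=0,\qquad
G_{\alpha\bar\beta}+G_{i\bar\beta}\p_\alpha v^i=-\Big(N_{\alpha\bar\beta}+\frac{\p N_{\bar\beta}}{\p\lambda_i}\p_\alpha\lambda_i\Big).
\end{align*}
By (\ref{Psi}), the curvature of $G$ at $v(x)$ is minus that of $N$ at $\lambda(x)$.
\end{proof}

In the opposite direction no convexity is needed, but the dual is in general not smooth.

\begin{lemma}[cf.\ \cite{Dem,LW}]\label{dualpsh}
Let $G$ be a strongly pseudoconvex Finsler metric on a bundle $E$ over a complex manifold, not necessarily compact.
\begin{itemize}
\item[(i)] If $\omega$ is a smooth closed real $(1,1)$-form on the base and $\Psi_v\geq\omega$ for all $v$, then $\ddb\log G^*\geq\omega$ as currents on $P(E^*)$.
\item[(ii)] If the base is compact and $|\cdot|$ is a Hermitian norm, then $G^*-c|\cdot|^2$ is convex on every fiber for some $c>0$.
\end{itemize}
\end{lemma}

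\begin{proof}
(i) Locally $\omega=\ddb f$. Replacing $G$ by $e^fG$, we may assume $\omega=0$. Given $\lambda_0\in E_x^*\setminus\{0\}$, choose $v$ attaining the first maximum in (\ref{dual}), and a section $s$ through $v$ which is horizontal at $x$. Near $\lambda_0$,
\begin{align*}
\log G^*(z,\lambda)\geq\log|\lambda(s(z))|^2-\log G(s(z)),
\end{align*}
with equality at $\lambda_0$. By (\ref{hor}) the right side has semipositive Levi form at $\lambda_0$. Therefore, on a holomorphic disc with coordinate $\zeta$, the sum of $\log G^*+\varepsilon|\zeta|^2$ and a harmonic function has no interior maximum if $\varepsilon>0$. So $\log G^*$ is plurisubharmonic.

(ii) On each fiber $G$ is $C^1$, and its Hessian is uniformly bounded off the origin. Thus $G(v+w)\leq G(v)+dG_v(w)+c^{-1}|w|^2$ for some $c>0$. If $v$ attains the second maximum in (\ref{dual}), then $dG_v=2\re\lambda$. Testing $G^*(\lambda+\lambda')$ on $v+w$ and maximizing over $w$ gives
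\begin{align*}
G^*(\lambda+\lambda')\geq G^*(\lambda)+2\re\lambda'(v)+c|\lambda'|^2 .
\end{align*}
Hence $G^*-c|\cdot|^2$ has a supporting affine function at every point.
\end{proof}

We shall exclude Hermitian metrics through the following weaker notion.

\begin{defn}
A \emph{psh quadratic function} on a holomorphic vector bundle $W$ is a plurisubharmonic function on the total space, not almost everywhere zero, whose restriction to almost every fiber is a semipositive Hermitian quadratic form.
\end{defn}

If $W^*$ has a smooth Griffiths semipositive metric, the squared dual norm is a psh quadratic function on $W$. For singular metrics this holds by the definition of semipositivity \cite{BP}.

Fix a smooth Hermitian metric on $W$, with Chern connection $\nabla$ and curvature $R^W$. For an endomorphism $P$ of $W$ put $P_{\alpha\bar\beta}=\frac12(\nabla_\alpha\nabla_{\bar\beta}+\nabla_{\bar\beta}\nabla_\alpha)P$ in holomorphic coordinates. This defines a tensor.

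\begin{lemma}[{cf.\ \cite[Section 2.1]{DX}}]\label{linear}
Let $H(u)=\la Pu,u\ra$ be a psh quadratic function on $W$. For all smooth local sections $u$ of $W$ and $(1,0)$-vector fields $\xi$,
\begin{align}\label{lin}
\la P_{\xi\bar\xi}u,u\ra-\re\la Pu,R^W_{\xi\bar\xi}u\ra\geq0
\end{align}
in the sense of distributions.
\end{lemma}

\begin{proof}
Suppose first that $P$ is smooth. Given $x$, choose a holomorphic section $s$ with $s(x)=u(x)$ and $\nabla s(x)=0$. Since $\nabla_{\bar\beta}\nabla_\alpha s=-R^W_{\alpha\bar\beta}s$, the left side of (\ref{lin}) at $x$ equals $\mc{L}_{H\circ s}(\xi)\geq0$. In general $P$ is measurable and locally bounded. Convolution of $H$ in the base variables of a holomorphic trivialization gives smooth plurisubharmonic quadratic forms whose coefficients converge in $L^1_{\rm loc}$. The inequality is linear in $P$ with smooth coefficients, so it passes to the limit.
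\end{proof}

\section{Semipositive Kobayashi curvature}\label{sec2}

In this section we prove Theorem \ref{thmC}. The implication (a)$\Rightarrow$(b) is trivial, and the other two are the following propositions.

\begin{prop}
If $E$ has a metric $G$ as in Theorem \ref{thmC}(b), then $E$ is ample.
\end{prop}

\begin{proof}
As in \cite[Section 2]{FLW}, fiber integration of the $r$-th power of (\ref{decomp}) shows that $c_1(E)$ is represented by the closed real $(1,1)$-form
\begin{align*}
\frac{r}{(2\pi)^r}\int_{P(E)/M}\Psi\wedge\omega_{FS}^{r-1}.
\end{align*}
Its class is integral, so it is the first Chern form of a Hermitian holomorphic line bundle. It is semipositive, and it is positive at some point by the case $Z=M$ of (b). By the theorem of Siu and Demailly \cite{Siu,Dem85}, a compact connected manifold with such a line bundle is Moishezon. Hence $P(E^*)$ is Moishezon as well.

Put $L=\mc{O}_{P(E^*)}(1)$. By the Nakai--Moishezon criterion for Moishezon spaces \cite[Theorem 3.11]{Kol}, it suffices to show that $L^d\cdot Y>0$ for every irreducible $Y\subset P(E^*)$ of dimension $d>0$. Let $Z\subset M$ be the image of $Y$, and $e=\dim Z$. The case $e=0$ is clear, so assume $e>0$.

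By Lemma \ref{dualpsh}(i), $\frac1{2\pi}\ddb\log G^*$ is a closed positive current in $c_1(L)$ with continuous local potentials. Let $T$ be its pullback to a resolution $\widetilde Y$ of $Y$, and let $f:\widetilde Y\to Z$ be the projection. By (b) and compactness of $P(E_x)$, there are a coordinate ball $U\subset Z_{\rm reg}$ and a K\"ahler form $\omega$ on $U$ such that $\Psi|_{TU}\geq2\pi\omega$. Lemma \ref{dualpsh}(i), applied to $E|_U$, gives $T\geq f^*\omega$ on $f^{-1}(U)$.

Choose a nonzero $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$. The form $f^*(\chi\omega^e)$ is smooth on $\widetilde Y$, and it is closed because $\chi\omega^e$ has top degree. Positivity of the Bedford--Taylor products \cite{BT} yields
\begin{align*}
L^d\cdot Y=\int_{\widetilde Y}T^d\geq\int_{\widetilde Y}T^{d-e}\wedge f^*(\chi\omega^e)=(L^{d-e}\cdot Y_z)\int_U\chi\omega^e>0 .
\end{align*}
Here $Y_z\subset P(E^*_z)$ is a general fiber of $Y\to Z$. The last equality follows by replacing $T$ with a smooth curvature form of $L$ and integrating along the fibers.
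\end{proof}

\begin{prop}[cf.\ \cite{LW,Wu3}]
If $E$ is ample and has a strongly pseudoconvex Finsler metric $G$ with $\Psi\geq0$, then $E$ is Kobayashi positive.
\end{prop}

\begin{proof}
By Lemma \ref{dualpsh}, $G^*$ is plurisubharmonic and $G^*-c|\cdot|^2$ is fiberwise convex for some $c>0$. Since $E$ is ample, $E^*$ has a Finsler metric $N_0$ which is strictly plurisubharmonic on $(E^*)^o$. After scaling down $N_0$, we may assume that $N_0+\frac c2|\cdot|^2$ is strongly convex. We smooth $G^*+N_0$ by Richberg's method.

Choose finitely many balls $U_j$, relatively compact in trivializing charts, and $\chi_j\in C_c^\infty(U_j)$ with $0\leq\chi_j\leq1$, such that the interiors of the sets $\{\chi_j=1\}$ cover $M$. Fix $\varepsilon>0$ so that each $N_0+\varepsilon\chi_j|\cdot|^2$ is strictly plurisubharmonic on $(E^*)^o$.

Over $U_j$, let $G^*_j(z,\lambda)$ be the average of $G^*(z-z',g\lambda)$ against a smooth probability density in $(z',g)$ supported near $(0,\Id)\in\mb{C}^n\times GL_r(\mb{C})$. This is a plurisubharmonic Finsler metric; it is smooth because $GL_r(\mb{C})$ is transitive on nonzero vectors. If the support is small enough, then $G_j^*-\frac c2|\cdot|^2$ is fiberwise convex and $|G^*_j-G^*|\leq\frac\varepsilon4|\cdot|^2$. Hence
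\begin{align*}
N_j=G^*_j+N_0+\varepsilon\chi_j|\cdot|^2
\end{align*}
is strongly convex and strictly plurisubharmonic. Moreover $N_i\geq N_j+\frac\varepsilon2|\cdot|^2$ over the points of $U_j$ where $\chi_j=0$ and $\chi_i=1$.

Let $\theta$ be a smooth probability density on $\mb{R}$ supported very close to $1$, and put
\begin{align*}
N(z,\lambda)=\int\max_{j:\,z\in U_j}\big(t_jN_j(z,\lambda)\big)\prod_j\theta(t_j)\,dt_j .
\end{align*}
The $j$-th term never attains the maximum near $\p U_j$. So locally $N$ is a function of some of the $N_j$ which is smooth, convex, nondecreasing and homogeneous of degree one. By Euler's identity its partial derivatives do not all vanish at any point. Thus $N$ is a strongly convex Finsler metric, strictly plurisubharmonic on $(E^*)^o$, and Lemma \ref{duality} applies.
\end{proof}

\begin{rem}\label{finite}
If $f:M'\to M$ is a finite map of compact manifolds and $E$ is Kobayashi positive, then so is $f^*E$. Indeed, the restriction of $f$ to a subvariety is an immersion at a general point, so the pulled back metric satisfies (b).
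\end{rem}

\section{Families of stable bundles}\label{sec3}

In this section we construct admissible families and describe the curvature of their twists. The use of dense unitary monodromy to make all symmetric powers stable comes from Mumford's example; see \cite[Chapter I, \S10]{Har}.

\begin{lemma}\label{exist}
Let $r\geq2$ and let $C$ have genus $g\geq r^2+1$. There are a curve $B$ and an admissible family of rank $r$ on $C\times B$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{NS,AB,New}. The moduli space $\mc{M}$ of stable bundles of rank $r$ on $C$ with a fixed determinant of degree one is a projective manifold of dimension $(r^2-1)(g-1)$, and $C\times\mc{M}$ carries a universal bundle. The group $PU(r)$ acts freely on the compact manifold
\begin{align*}
\mc{R}=\Big\{(A_i,A_i')\in SU(r)^{2g}:\ \prod_{i=1}^g[A_i,A_i']=e^{2\pi\sqrt{-1}/r}\Id\Big\},
\end{align*}
and $\mc{M}$ is homeomorphic to the quotient. The bundle attached to a tuple has a projectively flat Hermitian metric whose holonomy is generated, up to scalars, by the tuple. Its $k$-th symmetric power is stable if the tuple acts irreducibly on $S^k\mb{C}^r$. This is the case if the tuple generates a dense subgroup of $SU(r)$.

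Let $\Sigma_k\subset\mc{M}$ be the locus where the $k$-th symmetric power is not stable. It is Zariski closed, and it lies in the union of the images of $\mc{R}\cap\Gamma^{2g}$, where $\Gamma$ runs over the conjugacy classes of proper closed subgroups of $SU(r)$. A compact Lie group has only countably many conjugacy classes of closed subgroups \cite{Pal}, and $\dim\Gamma\leq r^2-2$. So the Hausdorff dimension of $\Sigma_k$ in the manifold $\mc{R}/PU(r)$, and therefore its topological dimension, is at most
\begin{align*}
2g(r^2-2)\leq2(r^2-1)(g-1)-4 .
\end{align*}
Thus $\Sigma_k$ has complex codimension at least two. A very general complete intersection curve $B\subset\mc{M}$ is smooth and connected and misses every $\Sigma_k$. The restriction of the universal bundle to $C\times B$ is admissible.
\end{proof}

From now on we fix an admissible family $V$ and write $F=V^*$. Choose K\"ahler forms $\omega_C$, $\omega_B$ of area $2\pi$. Let $\nu_C$, $\nu_B$ be the associated probability measures and $\nu=\nu_C\times\nu_B$. Let $e_1$, $e_2$ denote local unit $(1,0)$-vector fields on $C$ and $B$ respectively.

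By the seesaw principle, $\det F$ is an exterior product of line bundles. Give it a metric whose curvature is a constant linear combination of $\omega_C$ and $\omega_B$. Each $F_t$ has a unique projectively flat Hermitian metric inducing this metric on $\det F_t$ \cite{NS}. These metrics depend smoothly on $t$ by the implicit function theorem, since the linearized operator is the Laplacian on trace-free Hermitian endomorphisms of a stable bundle, which is invertible.

Let $R^0$ be the trace-free part of the curvature of the resulting metric on $F$. In the frame $e_1,e_2$ we write
\begin{align*}
R^0_{1\bar1}=0,\qquad R^0_{2\bar1}=\rho,\qquad R^0_{1\bar2}=\rho^*,\qquad R^0_{2\bar2}=\gamma .
\end{align*}
A change of frame multiplies $\rho$ by a function of modulus one. Put $|\rho|^2=\tr\rho\rho^*$ and
\begin{align}\label{kappa}
\kappa(t)=\frac1{r(r+1)}\int_{C\times\{t\}}|\rho|^2d\nu_C,\qquad a_0=\int_B\kappa\,d\nu_B .
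\end{align}

\begin{lemma}\label{chern}
We have $a_0>0$. If $E$ is a twist of $V$ and $a=\delta(E)\mu(E)$, then $c_1(E)^2>0$ and
\begin{align}\label{ratio}
\frac{c_2(E)}{c_1(E)^2}=\frac{r-1}{2r}+\frac{r+1}{2r}\cdot\frac{a_0}{a}.
\end{align}
\end{lemma}

\begin{proof}
If $\rho\equiv0$, the curvature of $F$ has no mixed component. Parallel transport in the direction of $B$ then commutes with $\bar\p$ along $C$, so all $F_t$ are isomorphic. This is excluded, so $a_0>0$.

Since $\tr(R^0\wedge R^0)=2|\rho|^2\omega_C\wedge\omega_B$, the Chern--Weil formula gives
\begin{align}\label{disc}
c_2(V)-\frac{r-1}{2r}c_1(V)^2=\frac1{8\pi^2}\int\tr(R^0\wedge R^0)=\int|\rho|^2d\nu=r(r+1)a_0 .
\end{align}
The left side is unchanged on tensoring with a line bundle, and is multiplied by $m=\deg p$ under pullback. Together with $c_1(E)^2=2r^2ma$, this proves (\ref{ratio}).
\end{proof}

Let $E$ be a twist, $\delta=\delta(E)$ and $a=\delta\mu(E)$. Let $b$ be any smooth real function on $B$ with $\int b\,d\nu_B=a$. Any form in the first Chern class of a line bundle on a curve is the Chern form of a metric. So we can choose metrics on $L'$ and $L''$ for which the induced metric $h$ on $E^*$ has curvature
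\begin{align*}
\sqrt{-1}R=\sqrt{-1}R^0-(\delta\,\omega_C+\delta^{-1}b\,\omega_B)\Id .
\end{align*}
Here and below we omit pullbacks by $p$. For $\xi=\zeta e_1+\delta\tau e_2$ with $\zeta,\tau\in\mb{C}$, this reads
\begin{align}\label{curv}
-\delta^{-1}R_{\xi\bar\xi}=(|\zeta|^2+b|\tau|^2)\Id-\tau\bar\zeta\rho-\bar\tau\zeta\rho^*-\delta|\tau|^2\gamma .
\end{align}
The bundle $P(E^*)$, with its horizontal distribution and its form $\omega_{FS}$, is the pullback of $P(F)$. Likewise $\End S^kE^*$, with its metric and connection, is the pullback of $\End S^kF$. This will make our estimates uniform over all twists.

We regard $S^kF$ as a Hermitian subbundle of $F^{\otimes k}$, write $u^k=u^{\otimes k}$, and let $\ell$ be its rank. For an endomorphism $A$ of $S^kF$ put $\Delta A=A_{1\bar1}$, in the notation of Lemma \ref{linear}.

\begin{lemma}\label{poisson}
For every smooth Hermitian endomorphism $K$ of $S^kF$ there is a smooth Hermitian endomorphism $A$ such that
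\begin{align*}
K=\Delta A+\widehat K\Id,\qquad\text{where}\quad\widehat K(t)=\frac1\ell\int_{C\times\{t\}}\tr K\,d\nu_C .
\end{align*}
\end{lemma}

\begin{proof}
On $C\times\{t\}$ the operator $\Delta$ is a negative multiple of $\nabla^*\nabla$. It is elliptic and self-adjoint, and it preserves Hermitian endomorphisms. Its kernel consists of the parallel endomorphisms. These are holomorphic, hence constant scalars because $S^kF_t$ is stable. So there is a unique solution on $C\times\{t\}$ orthogonal to $\Id$. It is smooth in $t$ because the kernel has constant dimension.
\end{proof}

\section{Kobayashi positivity and Griffiths positivity}\label{sec4}

In this section we prove Theorems \ref{thmB} and \ref{thmA}. We begin with linear algebra. Let $dv$ be the invariant probability measure on the unit sphere of $\mb{C}^r$. By Schur's lemma, every endomorphism $\Phi$ of $S^k\mb{C}^r$ satisfies
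\begin{align}\label{schur}
\int\la\Phi v^k,v^k\ra\,dv=\frac{\tr\Phi}{\ell}.
\end{align}
For a trace-free $\rho\in\End\mb{C}^r$, let $K_\rho$ be the restriction of $\frac12(\rho\otimes\rho^*+\rho^*\otimes\rho)$ to $S^2\mb{C}^r$. It is Hermitian, with trace $\frac12(|\tr\rho|^2+\tr\rho\rho^*)=\frac12|\rho|^2$. Hence
\begin{align}\label{avg}
\la K_\rho v^2,v^2\ra=|\la\rho v,v\ra|^2,\qquad\int|\la\rho v,v\ra|^2dv=\frac{|\rho|^2}{r(r+1)} .
\end{align}
Let $\rho_k$ denote the action of $\rho$ on $S^k\mb{C}^r$ as a derivation. The next lemma is the source of the gap between Finsler and Hermitian metrics.

\begin{lemma}\label{gap}
For $r\geq2$ and $k\geq1$ there is $\Lambda_{r,k}>1$, with $\Lambda_{r,1}=\frac{r+1}2$, such that the following holds. If $\rho\in\End\mb{C}^r$ is trace-free and $\Phi$ is a Hermitian endomorphism of $S^k\mb{C}^r$ with
\begin{align}\label{dom}
\la\Phi u,u\ra|u|^2\geq|\la\rho_ku,u\ra|^2\quad\text{for all }u\in S^k\mb{C}^r,
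\end{align}
then
\begin{align*}
\frac{\tr\Phi}{\ell}\geq\Lambda_{r,k}\,\frac{k^2|\rho|^2}{r(r+1)} .
\end{align*}
\end{lemma}

\begin{proof}
Let $k=1$. Write $\rho=\rho'+\sqrt{-1}\rho''$ with $\rho',\rho''$ Hermitian, so that $|\rho|^2=|\rho'|^2+|\rho''|^2$. Summing (\ref{dom}) over an orthonormal eigenbasis of $\rho'$ gives $\tr\Phi\geq|\rho'|^2$. In the same way $\tr\Phi\geq|\rho''|^2$. So $\tr\Phi\geq\frac12|\rho|^2$, as required.

Let $k\geq2$. We may assume $|\rho|=1$. Condition (\ref{dom}) is closed and forces $\Phi\geq0$, so $\tr\Phi$ attains its minimum on the set of such pairs $(\rho,\Phi)$. It is therefore enough to show that each pair satisfies $\tr\Phi/\ell>k^2/(r(r+1))$.

Taking $u=v^k$ in (\ref{dom}) and using (\ref{schur}) and (\ref{avg}), we obtain the weak inequality. Suppose that it is an equality. Then (\ref{dom}) is an equality at every $u=v^k$, and polarization gives
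\begin{align}\label{polar}
\la\Phi v^k,w^k\ra=k^2\la\rho v,w\ra\la\rho^*v,w\ra\la v,w\ra^{k-2}\qquad(v,w\in\mb{C}^r).
\end{align}
Let $|v|=1$. The difference of the two sides of (\ref{dom}) has a minimum at $u=v^k$, so its gradient vanishes there:
\begin{align*}
\Phi u=-\la\Phi u,u\ra u+\la\rho_k^*u,u\ra\rho_ku+\la\rho_ku,u\ra\rho_k^*u .
\end{align*}
Thus $\Phi v^k$ is the symmetric product of $v^{k-1}$ with a vector. For $y\perp v$, it follows that $\la\Phi v^k,(v+sy)^k\ra$ is an affine function of $s\in\mb{R}$. The coefficient of $s^2$ in (\ref{polar}) then gives
\begin{align*}
\la\rho v,y\ra\la\rho^*v,y\ra=0\quad\text{for all }y\perp v .
\end{align*}
One of the two factors vanishes identically on $v^\perp$, so $v$ is an eigenvector of $\rho$ or of $\rho^*$. This holds for all $v$, and $\mb{C}^r$ is not a finite union of proper subspaces. Hence $\rho$ is scalar. Being trace-free, it is zero, a contradiction.
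\end{proof}

We now construct the Finsler metrics.

\begin{prop}\label{pos}
Let $a>a_0$. There is $\delta_0>0$ such that every twist $E$ of $V$ with $\delta(E)\mu(E)=a$ and $\delta(E)<\delta_0$ is Kobayashi positive.
\end{prop}

\begin{proof}
Take $b=\kappa+a-a_0$, which is positive and has mean $a$. The endomorphism $K_\rho$ of $S^2F$ is independent of the frame $e_1,e_2$, and $\widehat K_\rho=\kappa$. Since $\Delta$ commutes with multiplication by functions on $B$, Lemma \ref{poisson} gives a smooth Hermitian $A$ with
\begin{align*}
b\,\Delta A=K_\rho-\kappa\Id .
\end{align*}
Define a smooth real function on $P(F)$ by $\varphi([u])=\la Au^2,u^2\ra$ for $|u|=1$. It does not depend on the twist.

Let $Z_1,Z_2$ be the horizontal lifts of $e_1,e_2$ at $[u]\in P(F)$. Since $F_t$ is projectively flat, a disc in $C\times\{t\}$ has a horizontal holomorphic lift through $[u]$, tangent to $Z_1$. Along this lift $\varphi=\tr(A\Pi)$, where the orthogonal projection $\Pi$ onto the line of $u^2$ is parallel. Hence $\mc{L}_\varphi(Z_1)=\la(\Delta A)u^2,u^2\ra$, and by (\ref{avg})
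\begin{align}\label{det}
b\,\big(1+\mc{L}_\varphi(Z_1)\big)-|\la\rho u,u\ra|^2=b-\kappa=a-a_0>0 .
\end{align}
This is the inequality (\ref{model}).

Given a twist with $\delta=\delta(E)$, let $h$ be the metric on $E^*$ associated with $b$ in Section \ref{sec3}, and put
\begin{align*}
N=e^{\delta\varphi}\,|\cdot|_h^2 .
\end{align*}
Every $(1,0)$-vector on $P(E^*)$ can be written as $\eta=\zeta Z_1+\delta\tau Z_2+\sqrt\delta\,y$ with $y$ vertical. By (\ref{decomp}) for $h$, and by (\ref{curv}),
\begin{align*}
\delta^{-1}\mc{L}_{\log N}(\eta)={}&|y|^2+\big(1+\mc{L}_\varphi(Z_1)\big)|\zeta|^2+b|\tau|^2-2\re\big(\tau\bar\zeta\la\rho u,u\ra\big)\\
&+O(\sqrt\delta)\,(|y|^2+|\zeta|^2+|\tau|^2),
\end{align*}
where $|y|$ is the Fubini--Study norm. The implied constant depends only on $\gamma$ and on the function $\varphi$ on the compact manifold $P(F)$. By (\ref{det}) and $b>0$, the first line is a uniformly positive definite form in $(y,\zeta,\tau)$. So $\ddb\log N>0$ on $P(E^*)$ for $\delta$ below a bound independent of the twist.

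On each fiber, $N$ differs from $|\cdot|^2_h$ by $O(\delta)$ in the $C^2$ norm near the unit sphere. By homogeneity, $N$ is strongly convex for small $\delta$, again uniformly. Lemma \ref{duality} completes the proof.
\end{proof}

For Hermitian metrics the threshold is strictly larger.

\begin{prop}\label{neg}
Let $k\geq1$ and $0<a<\Lambda_{r,k}\,a_0$. There is $\delta_0>0$ such that, for every twist $E$ of $V$ with $\delta(E)\mu(E)=a$ and $\delta(E)<\delta_0$, the bundle $S^kE^*$ carries no psh quadratic function.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_{r,k}$ and take $b=\Lambda\kappa-(\Lambda a_0-a)$. This function has mean $a$ and satisfies $b<\Lambda\kappa$; it need not be positive. Suppose that there is a sequence of twists with $\delta\mu=a$ and $\delta\to0$, each with a psh quadratic function on $S^kE^*$. Write this function as $\la Pu,u\ra$, using the metric induced by $h$.

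\smallskip
\emph{Step 1: descent to $C\times B$.} The curvature of $S^kE^*$ is $R$ acting as a derivation. Apply Lemma \ref{linear} with $\xi=e_1+\delta\tau e_2$, where $\tau\in\mb{C}$, and divide by $\delta$. With $Q=\delta^{-1}\Delta P+kP$, formula (\ref{curv}) gives
\begin{equation}\label{main}
\begin{aligned}
&\la Qu,u\ra+\re\big\la Pu,(kb|\tau|^2-\tau\rho_k-\bar\tau\rho_k^*)u\big\ra+\big\la(\tau P_{2\bar1}+\bar\tau P_{1\bar2})u,u\big\ra\\
&\qquad+\delta|\tau|^2\big(\la P_{2\bar2}u,u\ra-\re\la Pu,\gamma_ku\ra\big)\geq0 .
\end{aligned}
\end{equation}
Regard $P$ as a section of the pullback of $\End S^kF$. Using a local unit frame of the twisting line bundle, we may take for $u$ any smooth local section of $S^kF$. The inequality is linear in $P$, and its coefficients come from $C\times B$. So the sum of $P$ over the sheets of $p$ satisfies (\ref{main}) on $C\times B$. This sum is semipositive and nonzero. We call it $P$ again, and scale it so that $\int\tr P\,d\nu=\ell$.

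\smallskip
\emph{Step 2: passage to the limit.} We identify functions with distributions by means of $\nu$. The case $\tau=0$ of (\ref{main}) says that $Q$ is a measure with values in semipositive endomorphisms. Since $\tr\Delta P$ has integral zero, $\tr Q$ has total mass $k\ell$. Along a subsequence, $P$ and $Q$ therefore converge weakly to semipositive measures $P_0$ and $Q_0$, whose traces have masses $\ell$ and $k\ell$. Also $\Delta P=\delta(Q-kP)\to0$, so $\Delta P_0=0$.

Let $\sigma$ be the image of $\ell^{-1}\tr P_0$ on $B$. It is a probability measure. Put $\nu'=\nu_C\times\sigma$. For every smooth Hermitian $K$, Lemma \ref{poisson} and $\Delta P_0=0$ give
\begin{align*}
\int\tr(KP_0)=\int\widehat K\tr P_0=\ell\int_B\widehat K\,d\sigma=\int\tr K\,d\nu' .
\end{align*}
Hence $P_0=\nu'\Id$. As a distribution, this is $\Id$ times the pullback of a scalar distribution on $B$, so $(P_0)_{2\bar1}=(P_0)_{1\bar2}=0$. The second line of (\ref{main}) tends to zero as a distribution. In the limit we obtain the inequality of measures
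\begin{align}\label{limit}
\la Q_0u,u\ra+\Big(kb|\tau|^2|u|^2-2\re\big(\tau\la\rho_ku,u\ra\big)\Big)\nu'\geq0 .
\end{align}

\smallskip
\emph{Step 3: the contradiction.} Let $\Phi\geq0$ be the density of the part of $Q_0$ which is absolutely continuous with respect to $\nu'$. Put $I(t)=\ell^{-1}\int_{C\times\{t\}}\tr\Phi\,d\nu_C$. Then
\begin{align}\label{mass}
\int_BI\,d\sigma\leq k .
\end{align}
Take absolutely continuous parts in (\ref{limit}), for a countable dense set of $\tau$ and of sections $u$ which are constant in a local frame. At $\nu'$-almost every point we get
\begin{align*}
\la\Phi u,u\ra+kb|\tau|^2|u|^2-2\re\big(\tau\la\rho_ku,u\ra\big)\geq0\quad\text{for all }u\text{ and }\tau .
\end{align*}
At such a point $b\geq0$ and $kb\la\Phi u,u\ra|u|^2\geq|\la\rho_ku,u\ra|^2$. Apply Lemma \ref{gap} to $kb\,\Phi$ and integrate over $C$. By (\ref{kappa}), for $\sigma$-almost every $t$,
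\begin{align*}
b(t)\geq0\qquad\text{and}\qquad b(t)I(t)\geq k\Lambda\kappa(t)>k\,b(t).
\end{align*}
So $I>k$ almost everywhere with respect to $\sigma$. This contradicts (\ref{mass}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put
\begin{align*}
q_{r,k}=\frac{r-1}{2r}+\frac{r+1}{2r\Lambda_{r,k}} .
\end{align*}
Then $q_{r,k}<1$ and $q_{r,1}=\frac{r+1}{2r}$. By (\ref{ratio}), all twists with $c_2=q\,c_1^2$ have the same value of $a=\delta\mu$. Moreover $q<1$ means $a>a_0$, and $q>q_{r,k}$ means $a<\Lambda_{r,k}a_0$. So (ii) follows from Proposition \ref{neg}.

If $q<1$ and $\delta(E)$ is small, then $E$ is Kobayashi positive by Proposition \ref{pos}. Kobayashi positivity implies ampleness by Theorem \ref{thmC}. If $E$ is ample, then $c_1(E)^2-c_2(E)=c_1(\mc{O}_{P(E^*)}(1))^{r+1}>0$, so $q<1$. This proves (i).
\end{proof}

\begin{rem}\label{used}
For a given $k$, the proof used only that $V_t$, $S^2V_t$ and $S^kV_t$ are stable for all $t$, that $\det V_t$ is independent of $t$, and that the number (\ref{disc}) is positive.
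\end{rem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $V$ as in Lemma \ref{exist}, and let $\Lambda=\min_{j\leq k}\Lambda_{r,j}>1$. The curve $C$ has connected \'etale covers of every degree $m$. If $r$ divides $m$, we can choose $L'$ so that $\delta=1/m$. By the choice of $L''$, the number $\mu$ can be any positive element of a fixed coset of $\mb{Z}$ in $\frac1r\mb{Z}$. So there is such a pair $(m,\mu)$ with $a_0<\mu/m<\Lambda a_0$. For positive integers $i\equiv1\pmod r$, the pairs $(im,i\mu)$ also occur. They have the same value of $a$, and $\delta\to0$ as $i\to\infty$.

Propositions \ref{pos} and \ref{neg} now give a Kobayashi positive bundle $E_1$ of rank $r$ on a surface $C'\times B$ such that no $S^jE_1^*$ with $1\leq j\leq k$ carries a psh quadratic function.

Let $X=C'\times B\times\mb{P}^{n-2}$ and $E_2=E_1\boxtimes\mc{O}(1)$. The product of the Finsler metric with the Fubini--Study metric has positive Kobayashi curvature. By Fubini's theorem, a psh quadratic function on $S^jE_2^*$ would restrict to one over some slice $C'\times B\times\{y\}$. So there is none for $j\leq k$.

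Choose finite surjective maps from $M$ and from $X$ to $\mb{P}^n$. By Kleiman's transversality theorem \cite{Kle}, after one of them is composed with a general automorphism of $\mb{P}^n$, the fiber product is smooth of pure dimension $n$. Let $M'$ be a connected component. It is projective, and the projections $M'\to M$ and $f:M'\to X$ are finite and surjective. By Remark \ref{finite}, $E=f^*E_2$ is Kobayashi positive.

Suppose that $S^jE$ has a Griffiths semipositive metric for some $j\leq k$, and let $H$ be the corresponding psh quadratic function on $S^jE^*$. Over the complement of the branch locus of $f$, the function
\begin{align*}
H'(x,u)=\sum_{y\in f^{-1}(x)}H(y,u)
\end{align*}
is plurisubharmonic. It is locally bounded near every point of $S^jE_2^*$, so it extends to a psh quadratic function on $S^jE_2^*$. This is a contradiction.
\end{proof}

\section{Applications}\label{sec5}

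In this section we deduce the three corollaries stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor1}]
Given $k$, the bundle $E$ of Theorem \ref{thmA} is ample, and $S^kE$ is not Griffiths semipositive. Neither is $E^{\otimes k}$, because $S^kE$ is a quotient of it and Griffiths semipositivity passes to quotients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The effective line bundles form a curve in the surface $\mathrm{Pic}^1(C)$. So there is a line bundle $L$ of degree one with $H^0(L\otimes\eta)=0$ for every $\eta$ with $\eta^2\cong\mc{O}_C$. The space $H^1(L^{-1})$ has dimension two. Consider the universal extension
\begin{align*}
0\to\mc{O}_C\boxtimes\mc{O}(1)\to V\to L\boxtimes\mc{O}\to0
\end{align*}
on $C\times\mb{P}^1$, where $\mb{P}^1=P(H^1(L^{-1}))$. Each $V_t$ is a nonsplit extension of $L$ by $\mc{O}_C$. It is stable, since a line subbundle of positive degree would split the extension. Also $\det V_t=L$ and $c_2(V)-\frac14c_1(V)^2=\frac12$.

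We claim that $S^2V_t$ is stable. Up to tensoring with $L$, it is the bundle of trace-free endomorphisms of $V_t$, which is flat with monodromy in $SO(3)$. If it is not stable, the monodromy is reducible over $\mb{C}$. It then preserves a real line or a real plane, and hence a real line. This gives a line bundle $\eta$ with $\eta^2\cong\mc{O}_C$ and a nonzero trace-free map $V_t\otimes\eta\to V_t$. By stability of $V_t$, the bundle $\eta$ is nontrivial and the map is an isomorphism. But $H^0(V_t\otimes\eta)=0$ and $H^0(V_t)\neq0$, which proves the claim.

By Remark \ref{used}, Theorem \ref{thmB} applies to $V$ with $k=1$. Let $L'$ have degree $(1-7j)/2$ on $C'$, and put
\begin{align*}
E=(p\times\mathrm{id})^*V\otimes\Big(L'\boxtimes\mc{O}\big(\tfrac{3j-1}2\big)\Big).
\end{align*}
Then $\delta(E)=\frac1{14j}$, $\mu(E)=\frac{3j}2$, $c_1(E)^2=6j$ and $c_2(E)=5j$. Since $q_{2,1}=\frac34<\frac56<1$, both assertions hold for large $j$.
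\end{proof}

The last application rests on the following theorem of Mori.

\begin{thm}[{\cite[Theorem 8]{Mori}}]
A complex projective manifold of dimension $n$ whose tangent bundle is ample is isomorphic to $\mb{P}^n$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor3}]
By Theorem \ref{thmC}, $TM$ is ample. Hence $\det TM$ is ample and $M$ is projective, so Mori's theorem applies.
\end{proof}

\end{document}
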